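\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\wh}{\widehat}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Rs}{\mathrm{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the stability threshold for nearly-Couette\\
shear flows with Navier boundary conditions in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}
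\maketitle

\begin{abstract}
Bedrossian, He, Iyer and Wang proved that shear flows near Couette in
$\mathbb T\times[-1,1]$, with Navier boundary conditions, are stable under
vorticity perturbations of size $O(\nu^{1/2})$, and that the perturbations
undergo enhanced dissipation and inviscid damping. We give a short,
self-contained proof of this theorem under weaker regularity assumptions. The
vorticity is extended by zero outside the channel, and one bounded Fourier
multiplier yields both decay mechanisms. The viscous term is treated as a source
in the multiplier estimate, so the walls contribute no boundary terms. The
nonlinear problem then reduces to a single product inequality.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Consider a viscous incompressible fluid in $\mathbb T\times[-1,1]$, where
$\mathbb T=\mathbb R/2\pi\mathbb Z$, driven by a constant tangential stress at
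the walls:
\begin{equation}\label{eq:NS}
\begin{aligned}
&\pa_t v+(v\cdot\na)v+\na p=\nu\Delta v,\qquad \na\cdot v=0,\\
&v_2(t,x,\pm1)=0,\qquad \pa_yv_1(t,x,\pm1)=1 .
\end{aligned}
\end{equation}
The vorticity $\Omega=\pa_yv_1-\pa_xv_2$ equals $1$ on the walls, and the Couette
flow $(y,0)$ is a steady solution. The stability threshold problem asks how large
a perturbation may be, as a power of $\nu$, if it is to retain two features of
the linearized dynamics. These are \emph{enhanced dissipation}, the decay of the
$x$-dependent vorticity on the time scale $\nu^{-1/3}$, and \emph{inviscid
damping}, the decay of the $x$-dependent velocity uniformly in $\nu$.

On $\mathbb T\times\mathbb R$, Bedrossian, Vicol and Wang \cite{BVW} used Fourier
multipliers to show that size $\nu^{1/2}$ in a Sobolev space suffices for shear
flows near Couette; see \cite{MZ} for Couette flow at low regularity. In the
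channel, one approach is through resolvent estimates. It was developed for
Couette flow by Chen, Li, Wei and Zhang \cite{CLWZ}, and extended to monotone
flows in \cite{CWZ,LSZ}, where a time-dependent profile is handled by freezing
coefficients. A second approach is the energy method of Bedrossian, He, Iyer and
Wang \cite{BHIW}. They combine hypocoercivity with a singular integral operator
built from the Green's function of the channel, and obtain the threshold
$\nu^{1/2}$ for \eqref{eq:NS} near all slowly varying shear flows close to
Couette. Their operator has since been used in, for example, \cite{AB,LWZ}. Wei
and Zhang \cite{WZ} reached the exponent $1/3$ for velocity perturbations in
$H^4$. Their hypothesis also requires the shear to be $O(\nu^{1/3})$-close to
Couette, so it does not cover the data of \cite{BHIW}.

The aim of this paper is to prove the theorem of \cite{BHIW} by more elementary
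means. The argument uses neither resolvent estimates nor kernel estimates. Its
tools are Plancherel's theorem, integration by parts and the Sobolev product rule
on $\mathbb T$.

We now describe the setting. Split the initial vorticity as
$\Omega_{in}=1+W_{in}(y)+\omega_{in}(x,y)$, where $W_{in}$ and $\omega_{in}$
vanish on the walls. With $\pa_y^2$ carrying homogeneous Dirichlet conditions,
put
\begin{equation}\label{def:WU}
W(t)=e^{\nu t\pa_y^2}W_{in},\qquad U(t,y)=y+\pa_y(\pa_y^2)^{-1}W(t,y).
\end{equation}
The mean of $v_1$ is conserved, and we take it to be zero. Then
$\omega=\Omega-1-W$ solves
\begin{equation}\label{eq:omega}
\begin{aligned}
&\pa_t\omega+U\pa_x\omega-U''\pa_x\phi+u\cdot\na\omega=\nu\Delta\omega,\\
&\Delta\phi=\omega,\qquad u=(\pa_y\phi,-\pa_x\phi),\qquad
\omega|_{y=\pm1}=\phi|_{y=\pm1}=0,\qquad \omega(0)=\omega_{in}.
\end{aligned}
\end{equation}
By \emph{the solution} we mean the unique one in
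$C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1_0)$. We write $f_0$ for the
$x$-average of $f$, and $f_{\neq}=f-f_0$.

\begin{theorem}\label{thm:main}
There are universal constants $\delta_0,\bar\delta>0$, and for every $m>0$ a
constant $\delta_1>0$, with the following property. Let $\nu\in(0,1)$, and let
$W_{in}$ and $\omega_{in}$ vanish at $y=\pm1$ and satisfy
\begin{equation}\label{asmp}
\norm{W_{in}}_{H^2}\le\delta_0,\qquad
\epsilon:=\sum_{j=0}^1
\norm{(\nu^{1/3}\pa_y)^j\brak{\pa_x}^{m-\frac j3}\omega_{in}}_{L^2}
\le\delta_1\sqrt\nu .
\end{equation}
Then for every $\delta_*\in(0,\bar\delta]$ and $t\ge0$ the solution of
\eqref{eq:omega} obeys
\begin{align}
\sum_{j=0}^1\norm{\brak{\pa_x}^{m-\frac j3}(\nu^{1/3}\pa_y)^j
\omega_{\neq}(t)}_{L^2_{x,y}}
&\lesssim\epsilon\, e^{-\delta_*\nu^{1/3}t},\label{main1}\\
\sum_{j=0}^1\norm{(\nu^{1/3}\pa_y)^j\omega_0(t)}_{L^2_y}
&\lesssim\epsilon\, e^{-\delta_*\nu t},\label{main2}\\
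\sum_{j=0}^1\norm{e^{\delta_*\nu^{1/3}t}|\pa_x|^{m+1-\frac j3}
(\nu^{1/3}\pa_y)^ju_{\neq}}_{L^2_tL^2_{x,y}}
&\lesssim\epsilon .\label{main3}
\end{align}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{BHIW} is this statement for $m\in(2/3,1)$ and
$\norm{W_{in}}_{H^4}\le\delta_0$. The weaker hypotheses cost no extra work. When
$m<1/3$, the boundary condition on $\omega_{in}$ is imposed on each Fourier
coefficient in $x$.
\end{remark}

\begin{remark}
Our linear estimate involves the weighted $y$-derivative of the vorticity that
already appears in \eqref{asmp}. The operator of \cite{BHIW} also gives linear
inviscid damping from data that are merely in $L^2$. Theorem \ref{thm:main} does
not require that estimate, and we do not reprove it.
\end{remark}

\section{Outline}\label{sec:outline}

\subsection{Linearized Problem}

Write $f_k(y)=\frac1{2\pi}\int_{\mathbb T}f(x,y)e^{-ikx}\dee x$,
$\na_k=(ik,\pa_y)$ and $\Delta_k=\pa_y^2-k^2$. Primes denote $y$-derivatives, and
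$\norm{\cdot}$ is the norm of $L^2(-1,1)$. Since $U''=W'$, each mode of
\eqref{eq:omega} solves an equation of the form
\begin{equation}\label{eq:lin}
\pa_t\omega_k+ikU\omega_k-\nu\Delta_k\omega_k=ikW'\phi_k+F,\qquad
\Delta_k\phi_k=\omega_k,\qquad \omega_k(\pm1)=\phi_k(\pm1)=0 .
\end{equation}
We consider $F\in L^2(0,T;L^2)$ and solutions in the class
\[
X_T:=H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H^1_0)\subset C([0,T];H^1_0).
\]
For $f\in L^2(-1,1)$ and $\eta\in\mathbb R$ define
\begin{equation}\label{def:hat}
\wh f(t,\eta):=\frac1{\sqrt{2\pi}}\int_{-1}^1f(y)\,e^{-i\eta U(t,y)}\,U'(t,y)\dee y .
\end{equation}
This is the usual Fourier transform of $f$, regarded as a function of $z=U(t,y)$
and extended by zero. Set $\lambda_k:=\nu^{1/3}|k|^{2/3}$. For $k\ne0$ our energy
is
\begin{equation}\label{def:Ek}
E_k:=\norm{\omega_k}^2+c_\alpha\frac{\nu}{\lambda_k}\norm{\omega_k'}^2+c_\tau Q_k,
\qquad Q_k:=\int_{\mathbb R}M_k(\eta)|\wh\omega_k|^2\dee\eta,
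\end{equation}
where $c_\alpha,c_\tau>0$ are small constants and
\begin{equation}\label{def:M}
M_k(\eta):=\arctan\frac{\eta}{k}+\arctan\frac{\lambda_k\eta}{k}.
\end{equation}
The corresponding dissipation is
\begin{equation}\label{def:Dk}
D_k:=\nu\norm{\na_k\omega_k}^2+\lambda_k\norm{\omega_k}^2+k^2\norm{\na_k\phi_k}^2 .
\end{equation}
The following estimate is proved in Section \ref{sec:lin}.

\begin{proposition}\label{prop:lin}
There are universal constants $\delta_0,c_\alpha,c_\tau,c\in(0,1)$ and $C$ such
that, if $\norm{W_{in}}_{H^2}\le\delta_0$ and $k\neq0$, then every solution
$\omega_k\in X_T$ of \eqref{eq:lin} satisfies
\begin{equation}\label{ineq:coer}
E_k\approx\norm{\omega_k}^2+\nu^{2/3}\brak{k}^{-2/3}\norm{\omega_k'}^2,\qquad
\lambda_kE_k\lesssim D_k,
\end{equation}
and, for almost every $t$,
\begin{equation}\label{ineq:lin}
\frac{d}{dt}E_k+cD_k\le C\lambda_k^{-1}\norm{F}^2 .
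\end{equation}
\end{proposition}

The multiplier itself is not new. Weights of arctangent type were used for
inviscid damping by Zillinger \cite{Z}. Versions of both terms in \eqref{def:M}
occur in \cite{BGM,BVW}, and in time-independent form in \cite{DWZ}. The
coordinate $z=U(t,y)$ is that of \cite{BVW}, and the singular integral operator
of \cite{BHIW} was modelled on $\arctan(\eta/k)$. See \cite{GNRS} for a related
positive commutator method. Our ordering of the small constants is the usual one
in hypocoercivity \cite{V}.

The obstacle to using $M_k$ in a channel is that it does not preserve the
Dirichlet condition. Integrating the viscous term by parts in $\frac{d}{dt}Q_k$
would therefore produce boundary terms. The observation behind this paper is that
\emph{this integration by parts is unnecessary}, because
\begin{equation}\label{eq:key}
\nu\norm{\omega_k''}\,\norm{\omega_k}
=\Big(\frac{\nu^2}{\lambda_k}\norm{\omega_k''}^2\Big)^{1/2}
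\Big(\lambda_k\norm{\omega_k}^2\Big)^{1/2}.
\end{equation}
The first factor on the right is controlled by the dissipation of the second term
of $E_k$. The second factor is controlled by the enhanced dissipation that $Q_k$
itself produces.

\subsection{Nonlinear Problem}

For the zero mode set
\[
E_0:=\norm{\omega_0}^2+\nu^{2/3}\norm{\omega_0'}^2,\qquad
D_0:=\nu\norm{\omega_0'}^2,
\]
in agreement with \eqref{def:Dk} and the first part of \eqref{ineq:coer}. Let
$r_0=\nu$ and $r_k=\nu^{1/3}$ for $k\neq0$. We sum over modes with the same
weights as in \cite{BHIW}:
\[
\cE:=\sum_{k\in\mathbb Z}e^{2\delta_*r_kt}\brak{k}^{2m}E_k,\qquad
\cD:=\sum_{k\in\mathbb Z}e^{2\delta_*r_kt}\brak{k}^{2m}D_k .
\]
To justify all computations, we first truncate in $x$. Thus
$\omega=\sum_{|k|\le n}\omega_ke^{ikx}$, and
\begin{equation}\label{eq:trunc}
\omega_k\text{ solves \eqref{eq:lin} with }F=-(u\cdot\na\omega)_k,\qquad
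\omega_k(0)=(\omega_{in})_k,\qquad |k|\le n .
\end{equation}
This is a finite system of one-dimensional heat equations whose lower-order terms
are locally Lipschitz from $H^1_0$ to $L^2$. It therefore has a local solution
with $\omega_k\in X_T$, which continues as long as the $H^1$ norms stay bounded.
In Section \ref{sec:NL} we prove the next proposition and deduce Theorem
\ref{thm:main} from it.

\begin{proposition}\label{prop:NL}
There are universal constants $\bar\delta,c_0>0$, and a constant $C_m$ depending
only on $m>0$, such that for $\norm{W_{in}}_{H^2}\le\delta_0$ and
$\delta_*\in(0,\bar\delta]$ the solution of \eqref{eq:trunc} satisfies
\begin{equation}\label{ineq:NL}
\frac{d}{dt}\cE+c_0\cD\le C_m\nu^{-1}\cE\cD .
\end{equation}
\end{proposition}

As in the space-time estimates of \cite{CLWZ}, the nonlinearity is treated as a
source. For $k\neq0$ it enters only through the norm on the right of
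\eqref{ineq:lin}, so no cancellation is needed.

\subsection{Notations}

We write $\brak{k}=(1+k^2)^{1/2}$, and $\brak{f,g}=\int_{-1}^1f\bar g\dee y$. The
constants in $\lesssim$ and $\approx$, and those called $C$, are universal unless
a subscript indicates otherwise. In particular they do not depend on $\nu$, $k$,
$n$ or $t$, nor on $\delta_0$, which is always at most $1/3$.

\section{Properties of the Adapted Fourier Transform}\label{sec:hat}

We begin with the bounds on the shear that will be needed.

\begin{lemma}\label{lem:shear}
We have $U'=1+W$, $\pa_tU=\nu W'$, $\frac12\le U'\le\frac32$ and
$\norm{W'}_{L^\infty}\lesssim\delta_0$. For $k\ne0$ and $h\in H^1_0(-1,1)$,
\begin{equation}\label{ineq:mult}
\norm{\na_k(W'h)}\lesssim\delta_0\norm{\na_kh},\qquad
\norm{\na_k(h/U')}\lesssim\norm{\na_kh}.
\end{equation}
\end{lemma}

\begin{proof}
The identities follow from \eqref{def:WU}, since $(\pa_y^2)^{-1}W''=W$. Expanding
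$W_{in}\in H^2\cap H^1_0$ in Dirichlet eigenfunctions shows that
$W\in C([0,\infty);H^2)$ and $\norm{W''}\le\norm{W_{in}''}\le\delta_0$. As $W$
vanishes at both walls, $W'$ has a zero, and so
\[
\norm{W}_{L^\infty}\le\norm{W'}_{L^\infty}\le\sqrt2\,\delta_0\le\tfrac12 .
\]
Now \eqref{ineq:mult} follows from the Leibniz rule, $|k|\ge1$, and
$\norm{W''h}\le\norm{W''}\norm{h}_{L^\infty}\lesssim\delta_0\norm{h'}$.
\end{proof}

The transform \eqref{def:hat} obeys the usual rules, up to factors of $U'$.

\begin{lemma}\label{lem:hat}
For $f,g\in L^2(-1,1)$,
\begin{equation}\label{eq:planch}
\int_{\mathbb R}\wh f\,\overline{\wh g}\dee\eta=\int_{-1}^1f\bar g\,U'\dee y,
\qquad \pa_\eta\wh f=-i\,\wh{Uf}.
\end{equation}
For $h\in H^1_0(-1,1)$,
\begin{equation}\label{ineq:H1}
\int_{\mathbb R}(k^2+\eta^2)|\wh h|^2\dee\eta\le2\norm{\na_kh}^2 .
\end{equation}
If $h\in X_T$, then $\wh h\in H^1(0,T;L^2(\mathbb R))$ and
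\begin{equation}\label{eq:dt}
\pa_t\wh h=\big(\pa_th-\nu W'h'/U'\big)^{\wedge}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:planch} is Plancherel's theorem in the variable
$z=U(t,y)$. The second is differentiation under the integral. If $h(\pm1)=0$,
integration by parts gives $i\eta\wh h=\wh{h'/U'}$, and \eqref{ineq:H1} follows
from \eqref{eq:planch} and $\frac12\le U'\le\frac32$. Finally,
\[
\pa_t\big(U'e^{-i\eta U}\big)=\pa_y\big(\pa_tU\,e^{-i\eta U}\big)
=\pa_y\big(\nu W'e^{-i\eta U}\big),
\]
so another integration by parts gives \eqref{eq:dt} for each $\eta$. Its right
side lies in $L^2_{t,\eta}$ by \eqref{eq:planch}.
\end{proof}

The first arctangent in \eqref{def:M} will produce the quantity
\begin{equation}\label{def:Dtau}
\D_\tau:=\int_{\mathbb R}\frac{k^2}{k^2+\eta^2}|\wh\omega_k|^2\dee\eta .
\end{equation}
By duality, it controls both the velocity in the channel and the nonlocal term in
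\eqref{eq:lin}.

\begin{lemma}\label{lem:dual}
Let $k\ne0$ and $\Delta_k\phi_k=\omega_k$, with $\phi_k(\pm1)=0$. Then
\[
k^2\norm{\na_k\phi_k}^2\lesssim\D_\tau,\qquad
|k|\int_{\mathbb R}|\wh{W'\phi_k}|\,|\wh\omega_k|\dee\eta\lesssim\delta_0\D_\tau .
\]
\end{lemma}

\begin{proof}
For $h\in H^1_0$, Cauchy--Schwarz and \eqref{ineq:H1} give
\[
|k|\int_{\mathbb R}|\wh h|\,|\wh\omega_k|\dee\eta\le\sqrt2\,\norm{\na_kh}\,\D_\tau^{1/2}.
\]
Taking $h=\phi_k/U'$ and using \eqref{eq:planch} and \eqref{ineq:mult}, we find
\[
|k|\norm{\na_k\phi_k}^2=|k|\,|\brak{\phi_k,\omega_k}|
=|k|\,\Big|\int_{\mathbb R}\wh h\,\overline{\wh\omega_k}\dee\eta\Big|
\lesssim\norm{\na_k\phi_k}\,\D_\tau^{1/2}.
\]
This is the first bound. The second follows from the first and
\eqref{ineq:mult} on taking $h=W'\phi_k$.
\end{proof}

\section{The Linearized Problem}\label{sec:lin}

This section contains the proof of Proposition \ref{prop:lin}. Fix $k\neq0$ and
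drop the subscript from $\omega_k,\phi_k,\lambda_k,M_k,Q_k$. Besides $\D_\tau$ we
use
\[
\D_\gamma:=\nu\norm{\na_k\omega}^2,\qquad
\D_\alpha:=\frac{\nu^2}{\lambda}\norm{\omega''}^2,\qquad
\D_\beta:=\lambda\norm{\omega}^2,\qquad
\Rs:=\lambda^{-1}\norm{F}^2 .
\]
Integration by parts gives the elliptic identity
$\norm{\omega}^2=\norm{\phi''}^2+2k^2\norm{\phi'}^2+k^4\norm{\phi}^2$, that is,
\begin{equation}\label{eq:ell}
\norm{\omega}^2=\norm{\na_k\phi'}^2+k^2\norm{\na_k\phi}^2 .
\end{equation}
We differentiate the three terms of \eqref{def:Ek} in turn. In the three lemmas
below, $K\geq1$ is one sufficiently large universal constant.

\subsection{Estimate of the $L^2$ Term}

\begin{lemma}\label{lem:gamma}
We have
$\dfrac{d}{dt}\norm{\omega}^2+2\D_\gamma\le K\delta_0\D_\tau+2(\D_\beta\Rs)^{1/2}$.
\end{lemma}

\begin{proof}
Pair \eqref{eq:lin} with $2\omega$ and take real parts. The transport term drops
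out, and $|\brak{F,\omega}|\le(\D_\beta\Rs)^{1/2}$. By \eqref{ineq:mult} and
Lemma \ref{lem:dual},
\[
|k\brak{W'\phi,\Delta_k\phi}|\le|k|\,\norm{\na_k(W'\phi)}\,\norm{\na_k\phi}
\lesssim\delta_0\D_\tau .\qedhere
\]
\end{proof}

\subsection{Estimate of the Derivative Term}

\begin{lemma}\label{lem:alpha}
We have
$\dfrac\nu\lambda\dfrac{d}{dt}\norm{\omega'}^2+\D_\alpha
\le K(\D_\gamma\D_\beta)^{1/2}+\Rs$.
\end{lemma}

\begin{proof}
Pair \eqref{eq:lin} with $-\omega''$ and take real parts. Since $\omega$ and
$\phi$ vanish on the walls,
\[
\frac12\frac{d}{dt}\norm{\omega'}^2+\nu\norm{\na_k\omega'}^2
=\Re\brak{ik(W'\phi)'-ikU'\omega,\omega'}-\Re\brak{F,\omega''}.
\]
By \eqref{ineq:mult} and \eqref{eq:ell} we have
$\norm{(W'\phi)'}\lesssim\norm{\omega}$. Hence the right side is at most
$C|k|\norm{\omega}\norm{\omega'}+\norm{F}\norm{\omega''}$. Multiply by
$2\nu/\lambda$ and use $\nu|k|/\lambda=(\nu\lambda)^{1/2}$ to get
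\[
\frac\nu\lambda\frac{d}{dt}\norm{\omega'}^2+2\D_\alpha
\le C(\D_\gamma\D_\beta)^{1/2}+2(\D_\alpha\Rs)^{1/2}.
\]
The last term is at most $\D_\alpha+\Rs$.
\end{proof}

\subsection{Estimate of the Multiplier Term}

This term supplies both the inviscid damping and the enhanced dissipation.

\begin{lemma}\label{lem:tau}
If $\delta_0$ is below a universal constant, then
\[
\frac{d}{dt}Q+\frac12\D_\tau+\frac14\D_\beta\le K(\D_\gamma+\D_\alpha+\Rs).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hat}, equation \eqref{eq:lin} becomes
\[
\pa_t\wh\omega=k\pa_\eta\wh\omega+ik\,\wh{W'\phi}+\wh g,\qquad
g:=\nu\omega''-\nu k^2\omega-\nu W'\omega'/U'+F .
\]
Pair this with $2M\wh\omega$ in $L^2(\mathbb R)$. Since
$\wh\omega(t)\in H^1(\mathbb R)$ by \eqref{eq:planch}, we may integrate the first
term by parts in $\eta$. Using $|M|\le\pi$, Lemma \ref{lem:dual} and
\eqref{eq:planch}, we obtain
\begin{equation}\label{ineq:Q}
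\frac{d}{dt}Q+\int_{\mathbb R}k\,\pa_\eta M\,|\wh\omega|^2\dee\eta
\le C\delta_0\D_\tau+C\norm{g}\norm{\omega}.
\end{equation}
Because $(1+a)^{-1}\ge1-a$ for $a\geq0$ and $\lambda^3=\nu k^2$,
\[
k\,\pa_\eta M=\frac{k^2}{k^2+\eta^2}+\frac{\lambda}{1+\lambda^2\eta^2/k^2}
\ \ge\ \frac{k^2}{k^2+\eta^2}+\lambda-\nu\eta^2 .
\]
By \eqref{eq:planch} and \eqref{ineq:H1}, the integral in \eqref{ineq:Q} is
therefore at least $\D_\tau+\frac12\D_\beta-2\D_\gamma$. On the other hand,
\eqref{eq:key} and $|k|\geq1$ give
\[
\norm{g}\norm{\omega}\lesssim
(\D_\alpha\D_\beta)^{1/2}+\D_\gamma+(\Rs\D_\beta)^{1/2}.
\]
Take $C\delta_0\le\frac12$ in \eqref{ineq:Q} and apply Young's inequality.
\end{proof}

\subsection{Completing the Linearized Estimate}

Choose
\[
c_\tau=\frac1{10K^4},\qquad c_\alpha=Kc_\tau,
\]
and decrease $\delta_0$ so that $K\delta_0\le c_\tau/4$. By \eqref{eq:planch} we
have $c_\tau|Q|\le\frac{3\pi}2c_\tau\norm{\omega}^2\le\frac12\norm{\omega}^2$,
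which proves \eqref{ineq:coer}.

Add Lemmas \ref{lem:gamma}, \ref{lem:alpha} and \ref{lem:tau} with weights $1$,
$c_\alpha$ and $c_\tau$. The terms $\D_\alpha$ cancel, leaving
\[
\frac{d}{dt}E_k+(2-Kc_\tau)\D_\gamma+\frac{c_\tau}4(\D_\tau+\D_\beta)
\le K^2c_\tau(\D_\gamma\D_\beta)^{1/2}+2(\D_\beta\Rs)^{1/2}+2Kc_\tau\Rs .
\]
By Young's inequality, the right side is at most
$\frac{c_\tau}8\D_\beta+4K^4c_\tau\D_\gamma+C\Rs$. Since
$(4K^4+K)c_\tau\le\frac12$, we conclude that
\[
\frac{d}{dt}E_k+\D_\gamma+\frac{c_\tau}8(\D_\tau+\D_\beta)\le C\Rs .
\]
Lemma \ref{lem:dual} gives $D_k\lesssim\D_\gamma+\D_\beta+\D_\tau$, so
\eqref{ineq:lin} follows. This proves Proposition \ref{prop:lin}.\qed

\section{Nonlinear Estimates}\label{sec:NL}

\subsection{Some Preliminary Lemmas}

For $s\in\mathbb R$ and $p\in\{2,\infty\}$ define
\[
\norm{f}_{s,p}^2:=\sum_{k\in\mathbb Z}e^{2\delta_*r_kt}\brak{k}^{2s}
\norm{f_k}_{L^p(-1,1)}^2 .
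\]
The first lemma is the standard Sobolev product rule on $\mathbb T$, written in
these norms.

\begin{lemma}\label{lem:prod}
If $\sigma>\frac12$ and $|s|\le\sigma$, then
$\norm{fg}_{s,2}\lesssim_\sigma\norm{f}_{\sigma,\infty}\norm{g}_{s,2}$.
\end{lemma}

\begin{proof}
Put $a_k=e^{\delta_*r_kt}\norm{f_k}_{L^\infty}$ and
$b_k=e^{\delta_*r_kt}\norm{g_k}$. We have $r_k\le r_{k-l}+r_l$, because
$\nu\le\nu^{1/3}$ and $k\ne0$ forces $l\neq0$ or $k-l\ne0$. Hence
$e^{\delta_*r_kt}\norm{(fg)_k}\le(a*b)_k$, and it suffices to show
\[
\norm{\brak{k}^s(a*b)}_{\ell^2}\lesssim_\sigma
\norm{\brak{k}^\sigma a}_{\ell^2}\norm{\brak{k}^sb}_{\ell^2}.
\]
By duality we may assume $0\le s\le\sigma$. Considering separately the cases
$|k-l|\le|l|$ and $|k-l|>|l|$, we see that
\[
\brak{k}^s\lesssim_\sigma\brak{k-l}^\sigma\brak{l}^s
\big(\brak{k-l}^{-\sigma}+\brak{l}^{-\sigma}\big).
\]
The last factor is bounded in $\ell^2_l$ uniformly in $k$. Apply Cauchy--Schwarz
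in $l$, square, and sum over $k$.
\end{proof}

The second lemma contains all that we need about the nonlinearity.

\begin{lemma}\label{lem:N}
For $m>0$,
\[
\norm{u\cdot\na\omega}_{m-\frac13,2}^2\lesssim_m\nu^{-2/3}\cE\cD,\qquad
\norm{u_2\omega}_{m,2}^2\lesssim_m\cE\cD .
\]
\end{lemma}

\begin{proof}
For $k\ne0$ and $f\in H^1(-1,1)$,
\[
\norm{f}_{L^\infty}^2\le\tfrac12\norm{f}^2+2\norm{f}\norm{f'}
\lesssim\brak{k}^{-1}\norm{\na_kf}^2 .
\]
Applying this to $\phi_k'$ and $k\phi_k$, and using \eqref{eq:ell}, gives
\[
\brak{k}\norm{\phi_k'}_{L^\infty}^2\lesssim\norm{\omega_k}^2\lesssim E_k,\qquad
\brak{k}\norm{k\phi_k}_{L^\infty}^2\lesssim k^2\norm{\na_k\phi_k}^2\le D_k .
\]
These bounds also hold for $k=0$, since $\phi_0'$ has mean zero and
$\phi_0''=\omega_0$. Next, $\lambda_k^2\le\lambda_k+\lambda_k^3=\lambda_k+\nu k^2$,
so
\begin{equation}\label{ineq:interp}
\nu^{2/3}|k|^{4/3}\norm{\omega_k}^2\le D_k .
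\end{equation}
Summing these estimates and \eqref{ineq:coer} over $k$, we obtain
\begin{align*}
\norm{u_1}_{m+\frac12,\infty}^2&\lesssim\cE, &
\norm{\pa_x\omega}_{m-\frac13,2}^2&\lesssim\nu^{-2/3}\cD,\\
\norm{u_2}_{m+\frac12,\infty}^2&\lesssim\cD, &
\norm{\pa_y\omega}_{m-\frac13,2}^2&\lesssim\nu^{-2/3}\cE,
\end{align*}
and also $\norm{\omega}_{m,2}^2\lesssim\cE$. Now use Lemma \ref{lem:prod} with
$\sigma=m+\frac12$. Take $s=m-\frac13$ for the products $u_1\pa_x\omega$ and
$u_2\pa_y\omega$, and $s=m$ for $u_2\omega$.
\end{proof}

\subsection{Zero Frequency Energy}

\begin{lemma}\label{lem:zero}
The solution of \eqref{eq:trunc} satisfies $\nu E_0\le2D_0$ and
\[
\frac{d}{dt}E_0+D_0\le\nu^{-1}\norm{(u_2\omega)_0}^2
+\nu^{-1/3}\norm{(u\cdot\na\omega)_0}^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from Poincar\'e's inequality and $\nu<1$. Since $u$ is
divergence free,
\[
\pa_t\omega_0-\nu\omega_0''=-(u\cdot\na\omega)_0=-\pa_y(u_2\omega)_0 .
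\]
Pairing with $2\omega_0$ and with $-2\omega_0''$, and using Young's inequality,
gives
\[
\frac{d}{dt}\norm{\omega_0}^2+\nu\norm{\omega_0'}^2\le\nu^{-1}\norm{(u_2\omega)_0}^2,
\qquad
\frac{d}{dt}\norm{\omega_0'}^2\le\nu^{-1}\norm{(u\cdot\na\omega)_0}^2 .
\]
Add $\nu^{2/3}$ times the second inequality to the first.
\end{proof}

\subsection{Completing the Nonlinear Estimate}

\begin{proof}[Proof of Proposition \ref{prop:NL}]
Multiply the differential inequalities of Proposition \ref{prop:lin} and Lemma
\ref{lem:zero} by $e^{2\delta_*r_kt}\brak{k}^{2m}$, and sum over $|k|\le n$. Since
$r_kE_k\lesssim D_k$ for every $k$, differentiating the time weights costs at
most $C\delta_*\cD$. Therefore
\[
\frac{d}{dt}\cE+(c-C\delta_*)\cD\lesssim
\nu^{-1/3}\norm{u\cdot\na\omega}_{m-\frac13,2}^2+\nu^{-1}\norm{u_2\omega}_{m,2}^2 .
\]
By Lemma \ref{lem:N}, the right side is $\lesssim_m\nu^{-1}\cE\cD$. Take
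$\bar\delta=c/(2C)$ and $c_0=c/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider first the truncated problem. By \eqref{ineq:coer} and \eqref{asmp},
$\cE(0)\lesssim\epsilon^2\le\delta_1^2\nu$. Choose $\delta_1$ so that
$\cE(0)\le c_0\nu/(4C_m)$. As long as $\cE\le c_0\nu/(2C_m)$, inequality
\eqref{ineq:NL} gives $\frac{d}{dt}\cE+\frac{c_0}2\cD\le0$. By continuity this
condition never fails. Hence the solution is global and
\begin{equation}\label{ineq:final}
\sup_{t\ge0}\cE(t)+\int_0^\infty\cD(t)\dee t\lesssim\epsilon^2 .
\end{equation}
The bound on $\cE$ is \eqref{main1} and \eqref{main2}. For $k\ne0$, the
definition of $D_k$, together with \eqref{eq:ell} and \eqref{ineq:interp}, gives
\[
k^2\norm{u_k}^2\le D_k,\qquad
\nu^{2/3}|k|^{4/3}\norm{\pa_yu_k}^2\le\nu^{2/3}|k|^{4/3}\norm{\omega_k}^2\le D_k .
\]
Thus the bound on $\int_0^\infty\cD\dee t$ implies \eqref{main3}.

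It remains to let $n\to\infty$, which is routine. By \eqref{ineq:final}, the
truncated solutions are bounded in $L^\infty_tL^2\cap L^2_tH^1_0$. Their time
derivatives are bounded in $L^2_{t,loc}H^{-1}$, because
\[
\norm{u\omega}_{L^2}\le\norm{u}_{L^4}\norm{\omega}_{L^4}
\lesssim\norm{\omega}_{L^2}\norm{\na\omega}_{L^2}.
\]
By the Aubin--Lions and Arzel\`a--Ascoli theorems, a subsequence converges
strongly in $L^2_{t,loc}L^2$, and weakly in $L^2$ at each time. The limit solves
\eqref{eq:omega} in the class stated in Section \ref{sec:intro}, and it inherits
\eqref{main1}--\eqref{main3} by weak lower semicontinuity. Finally, the
difference $\theta$ between $\omega$ and another solution in this class satisfies
\[
\frac{d}{dt}\norm{\theta}_{L^2}^2+2\nu\norm{\na\theta}_{L^2}^2
\lesssim\norm{\theta}_{L^2}^2
+\norm{\theta}_{L^2}\norm{\na\omega}_{L^2}\norm{\na\theta}_{L^2},
\]
so uniqueness follows from Young's and Gr\"onwall's inequalities.
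\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AB} R. Arbon and J. Bedrossian, \emph{Quantitative hydrodynamic
stability for Couette flow on unbounded domains with Navier boundary conditions},
Comm. Math. Phys. 406 (2025), Paper No. 129.

\bibitem{BGM} J. Bedrossian, P. Germain and N. Masmoudi, \emph{On the stability
threshold for the 3D Couette flow in Sobolev regularity}, Ann. of Math. 185
(2017).

\bibitem{BHIW} J. Bedrossian, S. He, S. Iyer and F. Wang, \emph{Stability
threshold of nearly-Couette shear flows with Navier boundary conditions in 2D},
Comm. Math. Phys. 406 (2025); arXiv:2311.00141.

\bibitem{BVW} J. Bedrossian, V. Vicol and F. Wang, \emph{The Sobolev stability
threshold for 2D shear flows near Couette}, J. Nonlinear Sci. 28 (2018).

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, \emph{Transition threshold
for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238
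(2020); arXiv:1808.08736.

\bibitem{CWZ} Q. Chen, D. Wei and Z. Zhang, \emph{Linear inviscid damping and
enhanced dissipation for monotone shear flows}, Comm. Math. Phys. 400 (2023).

\bibitem{DWZ} W. Deng, J. Wu and P. Zhang, \emph{Stability of Couette flow for 2D
Boussinesq system with vertical dissipation}, J. Funct. Anal. 281 (2021).

\bibitem{GNRS} E. Grenier, T. T. Nguyen, F. Rousset and A. Soffer, \emph{Linear
inviscid damping and enhanced viscous dissipation of shear flows by using the
conjugate operator method}, J. Funct. Anal. 278 (2020); arXiv:1804.08291.

\bibitem{LSZ} Z. Li, S. Shen and Z. Zhang, \emph{Asymptotic stability threshold
of the 2-D monotone shear flow with no-slip boundary condition},
arXiv:2603.01797.

\bibitem{LWZ} T. Liang, J. Wu and X. Zhai, \emph{Improved stability threshold for
2D Navier--Stokes Couette flow in an infinite channel}, arXiv:2509.00694.

\bibitem{MZ} N. Masmoudi and W. Zhao, \emph{Enhanced dissipation for the 2D
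Couette flow in critical space}, Comm. Partial Differential Equations 45 (2020).

\bibitem{V} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009).

\bibitem{WZ} D. Wei and Z. Zhang, \emph{Asymptotic stability threshold of the 2D
Couette flow in a finite channel}, Ann. Inst. H. Poincar\'e C Anal. Non
Lin\'eaire 43 (2026), 501--540.

\bibitem{Z} C. Zillinger, \emph{Linear inviscid damping for monotone shear
flows}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1410.7341.

\end{thebibliography}

\end{document}
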